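# Small Gaps between Primes Exist Almost Everywhere

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $p_n$ be the $n$th prime. Goldston, Pintz and Yıldırım proved that $\liminf (p_{n+1}-p_n)/\log p_n=0$; a short proof, written with Motohashi, is in [2]. Bounded gaps are now known to exist [17], [11], [14], and Alweiss and Luo [1] have found them in $[x-x^{0.525},x]$ for all large $x$. We prove, unconditionally, that small gaps occur very close to almost every prime. If $\nu\ge1$ is fixed and $K(n)/\log n\to\infty$, then
$$
\min_{|j-n|\le K(n)}\frac{p_{j+\nu}-p_j}{\log p_n}\longrightarrow0 \tag{0}
$$
as $n\to\infty$ through a set of density one. No bounded $K$ has this property. We also prove that for every $\varepsilon>0$ there is a $C=C(\nu,\varepsilon)$ such that
$$
\min_{|j-n|\le(\log n)^C}(p_{j+\nu}-p_j)\le C \tag{0*}
$$
for all $n$ outside a set of upper density at most $\varepsilon$. Both assertions follow from a quantitative theorem, stated in Section 5, on intervals as short as a constant times $(\log x)^2$. No result on primes in short intervals or in progressions enters their proof. The last section explains the idea, its sources, and what remains open.

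## 1. Basic Lemmas

We begin by evaluating means of products of sieve weights. The results will be applied to matrices in Section 2, to convolutions in Section 3, and to primes in Section 4.

Fix $0<\delta\le1/100$, an integer $k\ge2$, and finitely many *profiles*, that is, real smooth compactly supported functions on $[0,\infty)$. Let $S(F)$ be the supremum of the support of $F$. Let $w$ be large, let the integer $x$ be sufficiently large in terms of $w$, and put
$$
\theta=\frac{\delta}{1000},\qquad z=x^\delta,\qquad W=\prod_{p\le w}p,\qquad B=\frac{\varphi(W)}W\log x. \tag{1.1}
$$
Thus $\log x/\log w\ll B\le\log x$. Until further notice, the real number $h$ and the integer $H$ satisfy
$$
kW\le h\le\log x\le H\le\exp(\sqrt{\log x}), \tag{1.2}
$$
and we write $L=(\log x)/h$ and $T=\lfloor h/(kW)\rfloor$.

Implied constants, and the positive constant $A$, which may change from line to line, may depend on $\delta$, $k$ and the profiles. *They depend on $w$ only when a subscript says so.*

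Put
$$
\lambda_F(n)=\sum_{d\mid n,\ (d,W)=1}\mu(d)F\Big(\frac{\log d}{\log x}\Big). \tag{1.3}
$$
We shall form products of these sums at the values of boundedly many integer polynomials $Y_1,\dots,Y_J$ on $\mathbb Z$, $\mathbb Z^2$ or $\mathrm{SL}_2(\mathbb Z)$. Such a product depends only on the reduction of the point modulo a square-free $q$ coprime to $W$. We denote by $\mathbf M$ its mean over $\mathbb Z/q$, $(\mathbb Z/q)^2$ or $\mathrm{SL}_2(\mathbb Z/q)$. In this mean the reductions modulo different primes are independent.

The *total support* $S$ of a product is the sum of the $S(F)$ over its factors. The product is a combination, with bounded coefficients, of at most $x^S$ congruence conditions with square-free moduli at most $x^S$. Hence replacing it by its mean costs $O_w(x^S)$ in a sum over an interval of $\mathbb Z$, even if the sum is restricted to given classes modulo $W$. In a sum over a box in $\mathbb Z^2$ with sides $M\ge N\ge1$, it costs $O(x^{3S}M)$.

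Let $\mathbf P_p$ denote probability for a uniformly random point modulo $p$. We call $Y_1,\dots,Y_J$ *separated*, with *discriminant* $\Delta\ne0$, if $\mathbf P_p(Y_j=0)\ll1/p$ for all $p$, and
$$
\mathbf P_p(Y_j=0)=\frac1p+O\Big(\frac1{p^2}\Big),\qquad \mathbf P_p(Y_i=Y_j=0)\ll\frac1{p^2}\qquad(i\ne j,\ p\nmid\Delta). \tag{1.4}
$$
There are two immediate examples.

* On $\mathbb Z$, distinct polynomials $n+a_j$ are separated, with $\Delta=\prod_{i<j}(a_i-a_j)$.
* On $\mathbb Z^2$, the polynomials $m$, $l$ and $ml+a_j$, with distinct non-zero $a_j$, are separated, with $\Delta=\prod_ja_j\prod_{i<j}(a_i-a_j)$. Indeed, for $p\nmid\Delta$ each $ml+a_j$ has $p-1$ zeros, and the only common zero of two members is $m=l=0$.

Take a separated family, attach $r_j\ge1$ profiles $F_{j,a}$ to $Y_j$, with $r_j$ bounded, and consider
$$
\mathcal T=\mathbf M\prod_{j\le J}\prod_{a\le r_j}\lambda_{F_{j,a}}(Y_j).
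$$
Extend each profile smoothly to $\mathbb R$, with compact support. Fourier inversion for $e^tF(t)$ gives
$$
F\Big(\frac{\log d}{\log x}\Big)=\int_{\mathbb R}\tilde F(\xi)d^{-s}\,d\xi,\qquad s=\frac{1+i\xi}{\log x}, \tag{1.5}
$$
with $\tilde F$ rapidly decreasing. Therefore
$$
\mathcal T=\int\prod_{j,a}\tilde F_{j,a}(\xi_{j,a})\prod_{p>w}E_p\;d\xi, \tag{1.6}
$$
where $E_p$ is the mean modulo $p$ of $\prod_{j:\,Y_j=0}\prod_a(1-p^{-s_{j,a}})$. The underlying Dirichlet series converges absolutely, being majorized by $\prod_p(1+Ap^{-1-1/\log x})\ll(\log x)^A$. We may thus restrict (1.6) to $|\xi_{j,a}|\le\sqrt{\log x}$, with an error smaller than any power of $1/\log x$.

For non-empty $R\subseteq\{1,\dots,r_j\}$ let $s_{j,R}=\sum_{a\in R}s_{j,a}$, and put
$$
E_p^*=\prod_j\prod_R\big(1-p^{-1-s_{j,R}}\big)^{(-1)^{|R|+1}},\qquad \gamma(\Delta)=\prod_{p\mid\Delta,\ p>w}\Big(1+\frac1p\Big).
$$
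By (1.4), $E_p/E_p^*=1+O(p^{-2})$ if $p\nmid\Delta$. For $p\mid\Delta$ the ratio is $1+O(1/p)$. In our range the pole of $\zeta$ gives $\prod_{p>w}(1-p^{-1-s_{j,R}})=(1+o(1))(s_{j,R}\log x)/B$ as $x\to\infty$. Hence
$$
\prod_{p>w}E_p=\Big(1+O\big(\gamma(\Delta)^A-1+1/w\big)\Big)B^{-J}\prod_j\prod_R(s_{j,R}\log x)^{(-1)^{|R|+1}}. \tag{1.7}
$$
The last product grows at most polynomially in the $\xi_{j,a}$. When $r_j=2$ it leads to the integral
$$
\iint\tilde F(\xi)\tilde G(\xi')\frac{(1+i\xi)(1+i\xi')}{2+i\xi+i\xi'}\,d\xi\,d\xi'=\int_0^\infty F'(t)G'(t)\,dt .
$$

We need one variant. Let $\omega_z(n)$ count the primes $q\mid n$ with $w<q\le z$. Suppose that all $r_j=2$, that $F_{1,1}=F_{1,2}=G$, and that $|\Delta|\le(\log x)^A$. Imposing the condition $q\mid Y_1$ changes only $E_q$, which becomes
$$
q^{-1}(1-q^{-s_{1,1}})(1-q^{-s_{1,2}})\big(1+O(1/q)\big).
$$
If $q\mid\Delta$, the last factor is to be read as $O(1)$. Since $E_q^*=1+O(1/q)$, the right side of (1.7) is multiplied by an expression of the same form.

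With $u_q=\log q/\log x$ we have $|1-q^{-s}|\le u_q(1+|\xi|)$, so all error terms acquire the factor $u_q^2/q$. The sum of $u_q^2/q$ over $q\le z$ is at most an absolute constant times $\delta^2$, and the primes $q\mid\Delta$ contribute $o(1)$. In the main term, $\tilde G(\xi)(1-q^{-s})$ corresponds to the profile $G(t)-G(t+u_q)$. So $\int G'^2$ is replaced by
$$
D_G=\sum_{w<q\le z}\frac1q\int_0^\infty\big(G'(t)-G'(t+u_q)\big)^2dt\le C_G\delta^2,
$$
where $C_G$ depends on $G$ alone. We record these computations.

**Lemma 1.** *For a separated family we have $\mathcal T\ll B^{-J}\gamma(\Delta)^A$, and*
$$
\mathbf M\prod_{j\le J}B\lambda_{F_j}(Y_j)\lambda_{G_j}(Y_j)=\prod_{j\le J}\int_0^\infty F_j'G_j'+O\big(\gamma(\Delta)^A-1+1/w\big). \tag{1.8}
$$
*If $F_1=G_1=G$ and $|\Delta|\le(\log x)^A$, then (1.8) also holds with $\omega_z(Y_1)$ inserted on the left and $D_G$ in place of $\int G'^2$ on the right.*

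By a *weight* we mean a function
$$
\Phi(n)=\mathbf E\,B^{k'}\Big(\sum_r\prod_{j\le k'}\lambda_{F_{r,j}}(n+e_j)\Big)^2, \tag{1.9}
$$
where $k'\le k$, the sum over $r$ is finite and fixed, and $\sum_jS(F_{r,j})\le\theta$ for each $r$. The expectation $\mathbf E$ is over independent *shifts* $e_j$. These are uniformly distributed on pairwise disjoint sets, each consisting of $T$ non-zero multiples of $W$ in $[-kTW,kTW]$. In particular $|e_j|\le h$. All estimates will be uniform in these sets. We put
$$
c(\Phi)=\int_{[0,\infty)^{k'}}\Big(\sum_r\prod_jF'_{r,j}(t_j)\Big)^2dt.
$$
The constant function $1$ counts as a weight, with $c(1)=1$.

To average the error in (1.8), let $A_0$ be a sufficiently large constant. Put $\gamma_0(t)=\gamma(t)^{A_0}-1$ for $t\ne0$, $\gamma_0(0)=0$, and
$$
\Gamma(d)=\gamma_0(d)+\frac1T\sum_{|t|\le2kT}\gamma_0(d+Wt).
$$
We have $\gamma^{A_0}=1*f$, where $f\ge0$ is multiplicative, is supported on square-free integers coprime to $W$, and satisfies $f(p)\ll1/p$. Hence $\sum_{|t|\le X}\gamma_0(t)\le2X\sum_{d>1}f(d)/d\ll X/w$. Since $\gamma_0(Wt)=\gamma_0(t)$, it follows that
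$$
\Gamma(0)\ll1/w,\qquad\sum_{|d|\le X}\Gamma(d)\ll(X+h)/w. \tag{1.10}
$$
If $e,e'$ are independent shifts, then each of $\gamma_0(d)$, $\gamma_0(d\pm e)$ and $\gamma_0(d+e-e')$ has expectation at most $\Gamma(d)$.

Now consider a product of boundedly many factors,
$$
\Pi=\prod_{i\le a}B\lambda_{G_i}(Y_i)^2\prod_{j\le b}\Phi(Z_j), \tag{1.11}
$$
in which the $Y_i$ are distinct, while the polynomials $Z_j$ may repeat. Expand each $\Phi(Z_j)$ with its own independent shifts. This produces a *list* of polynomials $Y_i$ and $Z_j+e$. We assume that there is a set $\mathcal D$ of $O(1)$ integers with the following property.

> **(S)** Any members of the list that are pairwise distinct are separated. Their discriminant is, up to sign, a product of $O(1)$ non-zero factors $d$, $d\pm e$, $d+e-e'$, where $d\in\mathcal D$ and $e,e'$ are shifts occurring in those members.

Put $\Gamma=\sum_{d\in\mathcal D}\Gamma(d)$. As $A_0$ is large, $\gamma(\Delta)^A-1$ is at most the sum of $\gamma_0$ over the factors of $\Delta$. Its expectation is therefore $O(\Gamma)$. If members of the list never coincide, we can simply average (1.8).

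Otherwise, sort the choices of shifts according to the partition of the list into classes of equal polynomials. Choose a representative of each class, taking $Y_i$ if the class contains one. Suppose that $R$ members are not representatives. Their shifts are determined by those of the representatives, and take the required values with probability at most $T^{-R}$. Lemma 1 bounds the mean by $O(B^R\gamma(\Delta)^A)$, where $\Delta$ involves only the representatives. The partition thus contributes $O((B/T)^R(1+\Gamma))$, and $B/T\ll_wL$. This proves the following.

**Lemma 2.** *Under* (S) *we have*
$$
\mathbf M\,\Pi\ll_wL^A(1+\Gamma), \tag{1.12}
$$
*even if some of the squares in (1.11) are replaced by fourth powers. If no two members of the list can coincide, then*
$$
\mathbf M\,\Pi=c(\Phi)^b\prod_{i\le a}\int_0^\infty G_i'^2+O(\Gamma+1/w). \tag{1.13}
$$
*Moreover, on $\mathbb Z$,*
$$
\mathbf M\,B\lambda_G(n)^2\omega_z(n)\Phi(n)\le C_G\delta^2c(\Phi)+O(1/w). \tag{1.14}
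$$

## 2. Sieving Unimodular Matrices

Let $\Phi$ be a weight, and put $\psi=\Phi-c(\Phi)$. Call an integer *rough* if it exceeds $1$ and has no prime factor up to $z$. Put $\rho=\lambda_{G_0}^2$, where $G_0(0)=1$ and $S(G_0)\le\theta$. Then $\rho\ge0$, and $\rho=1$ on rough integers. Suppose that
$$
M\ge N\ge z/2,\qquad x/4\le MN\le4x. \tag{2.1}
$$
Let $\mathcal V$ be the set of primitive vectors $v=(m,l)\in\mathbb Z^2$ with
$$
N<l\le2N,\qquad \frac M{2N}<\frac ml\le\frac{2M}N. \tag{2.2}
$$
For $v_i=(m_i,l_i)$ write $\rho(v_i)=\rho(m_i)\rho(l_i)$ and $[v_1,v_2]=m_1l_2-m_2l_1$. Define a real symmetric kernel by
$$
\mathcal K(v_1,v_2)=\Big(1-\frac{|[v_1,v_2]|}H\Big)\psi(m_1l_2)\psi(m_2l_1)\quad\text{if }2h<|[v_1,v_2]|\le H,
$$
and $\mathcal K(v_1,v_2)=0$ otherwise.

A *frame* is a $t$-tuple of distinct vectors of $\mathcal V$, with $t\le4$, such that $|[v_i,v_j]|\le4H$ for all $i,j$. We shall estimate, for given $t$,
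$$
\Sigma=\sum_{\text{frames}}\ \prod_{i\le t}\rho(v_i)^{a_i}\prod_{\{i,j\}\in\mathcal E}\mathcal K(v_i,v_j). \tag{2.3}
$$
Here $a_i\in\{1,2\}$, $\sum a_i\le4$, and $\mathcal E$ consists of at most four pairs of distinct indices, possibly repeated.

Given $v\in\mathcal V$ and $d$, at most one $v'\in\mathcal V$ has $[v,v']=d$, because two such vectors differ by an integer multiple of $v$. Also $|\mathcal V|\ll x$. Hence there are $O(xH^{t-1})$ frames, of which $O(xH^{t-2})$ have a prescribed value of a given $[v_i,v_j]$, $i\ne j$. By (1.10),
$$
\sum_{\text{frames}}\ \sum_{i,j}\Gamma([v_i,v_j])\ll xH^{t-1}/w. \tag{2.4}
$$

The first vector $v_1=(m,l)$ of a frame extends uniquely to
$$
g=\begin{pmatrix}m&l\\ m^*&l^*\end{pmatrix}\in\mathrm{SL}_2(\mathbb Z),\qquad0\le l^*<l.
$$
Write $v_i=u_ig$, and call $u=(u_1,\dots,u_t)$ the *shape* of the frame. The $u_i$ are primitive, and $D_{ij}=[u_i,u_j]=[v_i,v_j]$ is non-zero for $i\ne j$. The second coordinate of $u_i$ is $[v_1,v_i]$, and the first is then $O(H)$ by (2.2). So there are $x^{o(1)}$ shapes.

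For a given shape, the conditions $0\le l^*<l$ and $N<l_i\le2N$ confine $(l,l^*)$ to a convex set $\mathcal R$. Let $\mathcal G$ be the set of $g\in \mathrm{SL}_2(\mathbb Z)$ with $(l,l^*)\in\mathcal R$ whose first row satisfies (2.2). We have $|m_i/l_i-m/l|\le4H/N^2$. Hence every $g\in\mathcal G$ gives a frame of shape $u$, unless $m$ is within $1$ of an end of its range. The exceptions number $O(N)=O(\sqrt x)$.

**Equidistribution of $\mathcal G$.** Let $q\le x$ be square-free, and let $g_0\in\mathrm{SL}_2(\mathbb Z/q)$ have entries $m_0,l_0,m_0^*,l_0^*$. For fixed $l\equiv l_0\pmod q$, the matrices $g\equiv g_0$ correspond to the solutions of
$$
m\equiv m_0,\quad l^*\equiv l_0^*\pmod q,\qquad ml^*\equiv1+lm_0^*\pmod{ql}. \tag{2.5}
$$
Write $l=l'l''$, where $l'$ is composed of primes dividing $q$ and $(l'',q)=1$. Modulo $l''$ the condition is $ml^*\equiv1$.

Modulo $ql'$ there are exactly $l'$ solutions. Indeed, a prime $p\mid q$ with $p\nmid l$ allows one solution. If $p\mid q$ and $p^a\,\|\,l$ with $a\ge1$, then $m_0l_0^*\equiv1\pmod p$, and each of the $p^a$ lifts of $m_0$ modulo $p^{a+1}$ determines one admissible $l^*$.

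Thus (2.5) has $l'\varphi(l'')$ solutions modulo $ql$. Weil's bound for Kloosterman sums [5, Chapter 11] is $|\mathrm{Kl}(r,s;n)|\le\tau(n)(r,s,n)^{1/2}n^{1/2}$. By the Chinese remainder theorem, the sum of $\exp(2\pi i(rm+sl^*)/(ql))$ over the solutions is therefore at most $\tau(l)(r,s,l)^{1/2}(ll')^{1/2}$ in modulus.

The variable $m$ runs through an interval of length $3Ml/(2N)$. The variable $l^*$ runs through a section of $\mathcal R$, of length $b(l)\le2N$, say. For $|r|,|s|\le ql/2$, the normalized Fourier coefficients modulo $ql$ of these intervals are $O((M/N)/(1+|r|))$ and $O(1/(1+|s|))$ respectively. So the number of matrices with the given $l$ is
$$
\frac{3M}{2Nq^2}\,b(l)\sum_{d\mid l,\ (d,q)=1}\frac{\mu(d)}d+O\Big(\frac MN(ll')^{1/2}x^{o(1)}\Big).
$$
The function $b$ is unimodal, so its sum over a class modulo $qd$ is $\operatorname{area}(\mathcal R)/(qd)+O(N)$. Further,
$$
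\sum_{l\le2N}(l')^{1/2}\le2N\prod_{p\mid q}(1-p^{-1/2})^{-1}\le Nx^{o(1)}.
$$
Summing over $l$ gives the main term
$$
\frac{3M\operatorname{area}(\mathcal R)}{2N\zeta(2)}\cdot\frac1{q^3\prod_{p\mid q}(1-p^{-2})},
$$
whose last denominator is $|\mathrm{SL}_2(\mathbb Z/q)|$. Comparing with the case $q=1$, we get
$$
\#\{g\in\mathcal G:\ g\equiv g_0\ (\mathrm{mod}\ q)\}=\frac{|\mathcal G|}{|\mathrm{SL}_2(\mathbb Z/q)|}+O\big(MN^{1/2}x^{o(1)}\big). \tag{2.6}
$$

For a fixed shape $u$, let $f_u(g)$ be the summand in (2.3). It is a combination of products of total support at most $32\theta$, with coefficients of total size $O((\log x)^A)$. Each resulting congruence condition involves at most $q^3\le x^{96\theta}$ classes $g_0$. Since $x^{128\theta}MN^{1/2}\ll x^{1-\delta/3}$, we conclude from (2.6) that
$$
\Sigma=\sum_{\text{frames}}\mathbf Mf_u+O(x^{1-\delta/4}), \tag{2.7}
$$
where $u$ is the shape of the frame.

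**Verification of (S).** We may assume that $|D_{ij}|>2h$ for $\{i,j\}\in\mathcal E$, since otherwise $f_u=0$. The list consists of the linear polynomials $m_i,l_i$ in the entries of $g$, and of quadratic polynomials
$$
m_il_j+e=m_jl_i+(e+D_{ij}),\qquad\{i,j\}\in\mathcal E. \tag{2.8}
$$
Both $e$ and $e+D_{ij}$ are non-zero. Two quadratic members on the same pair $\{i,j\}$ differ by a constant, either $e-e'$ or $D_{ij}+e-e'$, and the latter never vanishes. For a family of distinct members, let $\Delta$ be the product of the $D_{ij}$ with $i<j$, of the constants $e$ and $e+D_{ij}$ that occur, and of these differences.

Work modulo $p$. The second column of $g$ is a uniformly distributed non-zero vector. Given this column, the first column runs along a line, on which $m_i=m_i^0+yl_i$ with $y\in\mathbb Z/p$. As $u_i$ is primitive, each linear member vanishes with probability $1/(p+1)$. The member (2.8) vanishes for exactly one $y$ when $l_il_j\ne0$. So it vanishes with probability at most $3/p$.

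Now let $p\nmid\Delta$. If $l_il_j=0$, then (2.8) equals $e$ or $e+D_{ij}$ and does not vanish. Hence it vanishes with probability $(p-1)^2/(p(p^2-1))=1/p+O(p^{-2})$, and for at most one $y$ whatever the second column may be.

On the event $l_i=0$, the member $m_i$ and the other $l_j$ are non-zero, and each remaining member vanishes for at most one $y$. This proves the second part of (1.4) for pairs containing some $l_i$. Exchanging the roles of the columns proves it for pairs containing some $m_i$.

Two distinct quadratic members on the same pair have no common zero. Two on different pairs can be written, by (2.8), as $m_il_j+a$ and $m_{i'}l_{j'}+a'$ with $j\notin\{i',j'\}$ and $a\ne0$ modulo $p$. At a common zero the following expression vanishes:
$$
l_{i'}l_{j'}(m_il_j+a)-l_il_j(m_{i'}l_{j'}+a')=D_{ii'}l_jl_{j'}+a\,l_{i'}l_{j'}-a'l_il_j .
$$
The right side is a quadratic form in the second column. It is not identically zero, as one sees at a non-zero column with $l_j=0$. So there are at most $2p$ possible second columns, each with at most one $y$. The probability of a common zero is therefore $O(p^{-2})$.

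Thus (S) holds with $\mathcal D=\{D_{ij}:i,j\le t\}$, a set which contains $0$. We expand each $\psi$ as $\Phi-c(\Phi)$ and apply Lemma 2. If $\mathcal E$ has no repetitions, members of the list never coincide, because the shifts within one weight come from disjoint sets. If in addition all $a_i=1$ and $\mathcal E$ is non-empty, the main terms supplied by (1.13) cancel. With (2.4) and (2.7), this yields:

**Lemma 3.** *We always have $\Sigma\ll_wxH^{t-1}B^{-2t}L^A$. If all $a_i=1$ and $\mathcal E$ has no repetitions, then*
$$
\Sigma\ll\begin{cases}xH^{t-1}B^{-2t}&\text{if }\mathcal E=\varnothing,\\ xH^{t-1}B^{-2t}/w&\text{if }\mathcal E\ne\varnothing.\end{cases}
$$

## 3. Twist with Convolutions

We measure cancellation in short intervals by the seminorm
$$
\|f\|_H=\frac1{xH}\sum_{y\in\mathbb Z}\Big|\sum_{\substack{y<n\le y+H\\ x<n\le4x}}f(n)\Big|\le\frac1x\sum_{x<n\le4x}|f(n)|. \tag{3.1}
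$$
Let $\kappa$ be a constant exceeding all the exponents of $L$ that occur in our estimates, and let $C_w$ be sufficiently large in terms of $w$. In this section we assume that
$$
H\ge C_wL^\kappa(\log x)^2. \tag{3.2}
$$
Any quantity that is $O_w(L^AB^2/H)$ is then at most $1/w$.

Let $\alpha,\beta$ be complex sequences bounded by $1$ and supported on rough integers. We wish to bound $\|(\alpha*\beta)\psi\|_H$. Split the convolution into $O(\log x)$ pieces, in which $M<m\le2M$ and $N<l\le2N$. By symmetry we may assume (2.1). We take $\alpha,\beta$ to vanish outside these ranges.

The restriction $x<n\le4x$ cuts only $O(H)$ of the intervals in (3.1), and these contribute $O(x^{-1/2})$. By Cauchy's inequality, the seminorm of one piece is $\ll(V/(xH))^{1/2}+x^{-1/2}$, where
$$
V=\frac1H\sum_{y\in\mathbb Z}\Big|\sum_{y<ml\le y+H}\alpha_m\beta_l\psi(ml)\Big|^2.
$$
Open the square, and *write the two products as $m_1l_2$ and $m_2l_1$*. Their difference is $[v_1,v_2]$. Their coefficient is $a(v_1)\overline{a(v_2)}$, where $a(m,l)=\alpha_m\overline{\beta_l}$.

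Consider first the terms with $|[v_1,v_2]|\le2h$. Use $2|\psi(n)\psi(n')|\le\psi(n)^2+\psi(n')^2$, and note that the number of representations of $n'\le16x$ as a product of two rough integers is $O(\min(1,\rho(n')))$. These terms therefore contribute
$$
\ll\sum_{\substack{M<m\le2M\\ N<l\le2N}}\rho(m)\rho(l)\psi(ml)^2\Big(1+\sum_{0<|d|\le2h}\rho(ml+d)\Big).
$$
The total support is at most $10\theta$, so we may pass to the mean on $\mathbb Z^2$ at a cost of $O(x^{1-\delta/2})$. Condition (S) holds with $\mathcal D=\{0,d\}$, by the second example in Section 1. By (1.10) and (1.12), the contribution is $\ll_wxB^{-2}L^A(1+h/B)$. By (3.2) this is $O(xHB^{-4}/w)$.

In the other terms $0<|[v_1,v_2]|\le H<z$. The greatest common divisor of $m_i$ and $l_i$ divides $[v_1,v_2]$ and has no prime factor up to $z$, so it equals $1$. Thus $v_1,v_2\in\mathcal V$, and these terms sum to
$$
U=\sum_{v_1,v_2\in\mathcal V}a(v_1)\overline{a(v_2)}\,\mathcal K(v_1,v_2),\qquad|a(v)|\le\rho(v).
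$$
With $\Sigma_1=\sum_{v\in\mathcal V}\rho(v)$, Cauchy's inequality gives
$$
|U|^2\le\Sigma_1\sum_{v_2,v_4}\overline{a(v_2)}\,a(v_4)\sum_{v_1}\rho(v_1)\mathcal K(v_1,v_2)\mathcal K(v_1,v_4).
$$
The inner sum vanishes unless $|[v_2,v_4]|\le4H$, because
$$
l_1[v_2,v_4]=l_4[v_2,v_1]+l_2[v_1,v_4]. \tag{3.3}
$$
A second application of Cauchy's inequality gives $|U|^4\le\Sigma_1^2\,\Sigma_2\,\Sigma_4$, where
$$
\Sigma_2=\sum_{|[v_2,v_4]|\le4H}\rho(v_2)\rho(v_4),\qquad
\Sigma_4=\sum_{v_1,\dots,v_4}\ \prod_{i\bmod4}\rho(v_i)\mathcal K(v_i,v_{i+1}).
$$

By Lemma 3 and (3.2), we have $\Sigma_1\ll xB^{-2}$ and $\Sigma_2\ll xHB^{-4}$; the diagonal of $\Sigma_2$ is $O_w(xB^{-2}L^A)$.

In a non-zero term of $\Sigma_4$, consecutive vectors are distinct, and by (3.3) all determinants are at most $4H$ in modulus. The terms with four distinct vectors contribute $O(xH^3B^{-8}/w)$, by Lemma 3. Those with $v_1=v_3$ or $v_2=v_4$ form sums (2.3) with $t=3$ or $t=2$. They contribute $O_w(xH^2B^{-6}L^A)$, which is again $O(xH^3B^{-8}/w)$.

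It follows that $V\ll xHB^{-4}w^{-1/4}$, so each piece has seminorm $O(B^{-2}w^{-1/8})$. Adding the $O(\log x)$ pieces, and using $B\gg\log x/\log w$, we arrive at the central estimate.

**Lemma 4.** *Assume (1.2) and (3.2). If $\alpha,\beta$ are bounded by $1$ and supported on rough integers, then*
$$
\|(\alpha*\beta)\psi\|_H\ll w^{-1/9}/\log x.
$$

## 4. Twist with Primes

Fix a profile $G$ with $G(0)=1$ and $S(G)<1/4$, and let $\delta$ be so small that $S(G)\le1/4-2\theta$. Put $\sigma=\lambda_G^2$. Let $\chi_0$ be the indicator function of the integers coprime to $W$, and $1_{\mathbb P}$ that of the primes.

We first treat
$$
f_\Phi=\chi_0\cdot\Big(B\sigma\Phi-c(\Phi)\int_0^\infty G'^2\Big).
$$
By Cauchy's inequality,
$$
\|f_\Phi\|_H^2\ll\frac1{xH}\sum_{|d|<H}\Big|\sum_{x<n,\,n+d\le4x}f_\Phi(n)f_\Phi(n+d)\Big|.
$$
The total support is at most $4S(G)+4\theta\le1-4\theta$, so we may pass to the mean on $\mathbb Z$. The factors $\chi_0$ multiply that mean by a number in $[0,1]$.

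If $|d|>2h$, no two members of the list coincide. The main terms in (1.13) cancel, and the inner sum is $O(x(\Gamma(d)+1/w))$. By (1.12), the inner sum is $O_w(xL^A(1+\Gamma(d)))$ if $0<|d|\le2h$, and $O_w(xBL^A)$ if $d=0$. Hence (1.10) gives, under (1.2),
$$
\|f_\Phi\|_H\ll w^{-1/2}\qquad\text{whenever }H\ge C_wL^\kappa\log x. \tag{4.1}
$$

Now assume (3.2). Let $\alpha^0_m=1/(\omega(m)+1)$ for rough $m$, where $\omega(m)$ counts prime factors, and $\alpha^0_m=0$ otherwise. Let $\beta^0$ be the indicator function of the primes above $z$. For square-free rough $n$, the value $(\alpha^0*\beta^0)(n)$ is $1$ if $n$ is composite and $0$ if $n$ is prime. Consequently
$$
1_{\mathbb P}=\chi_0\sigma-\chi_0\sigma\,1_{\omega_z>0}-\sigma\cdot(\alpha^0*\beta^0) \tag{4.2}
$$
on $(x,4x]$, except at the $O(x/z)$ integers divisible by the square of a prime above $z$. Since $\psi\ll x^{3\theta}$ and the other functions are $x^{o(1)}$, these integers are negligible, here and below. Multiply (4.2) by $\psi$.

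The first term becomes $(f_\Phi-c(\Phi)f_1)/B$, where $f_1$ belongs to the constant weight. By (4.1), its seminorm is $O(w^{-1/9}/\log x)$.

For the second term we use the trivial bound in (3.1), and then (1.14) for the weights $\Phi$ and $1$. Passage to the mean is legitimate, as $2S(G)+2\theta+\delta<1$. The seminorm is at most
$$
\frac1x\sum_{x<n\le4x}\chi_0(n)\sigma(n)\omega_z(n)\big(\Phi(n)+c(\Phi)\big)\le\frac{6C_G\delta^2c(\Phi)+O(1/w)}{\log x}.
$$

In the third term, (1.5) gives, for coprime rough $m$ and $l$,
$$
\sigma(ml)=\iint\tilde G(\xi)\tilde G(\xi')\,r(m)r(l)\,d\xi\,d\xi',\qquad r(n)=\prod_{p\mid n}(1-p^{-s})(1-p^{-s'}).
$$
For rough $n\le4x$ we have $|r(n)|\le4^{2/\delta}$. So Lemma 4 applies to constant multiples of $\alpha^0r$ and $\beta^0r$, uniformly in $\xi,\xi'$. This term also has seminorm $O(w^{-1/9}/\log x)$.

Finally, $H\|f\|_H$ is subadditive in $H$. If $H_0$ is the least integer satisfying (3.2), every integer $H\ge H_0$ is a sum of integers in $[H_0,2H_0]$. The upper bound on $H$ in (1.2) can therefore be dropped, and we have proved:

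**Lemma 5.** *Let $kW\le h\le\log x$ and $C_wL^\kappa(\log x)^2\le H\le x$. For every weight $\Phi$,*
$$
\big\|1_{\mathbb P}\cdot(\Phi-c(\Phi))\big\|_H\le\frac{6C_G\delta^2c(\Phi)+O(w^{-1/9})}{\log x},
$$
*where $C_G$ depends on $G$ alone.*

## 5. Proof of (0) and (0*)

Let $\nu\ge1$ and $0<\varepsilon<1$. We choose the parameters in the order $G$, $\delta$, $k$ and the profiles, $w$, $x$. Take $G$ and $\delta$ as in Section 4, with $6C_G\delta^2\le\varepsilon^2/32$.

For a square-integrable function $f$ of compact support on $[0,\infty)^k$, put
$$
I=\int f^2,\qquad J_i=\int\Big(\int f\,dt_i\Big)^2\prod_{j\ne i}dt_j,\qquad J=\sum_{i\le k}J_i.
$$
Maynard [11, Proposition 4.3] proved that, for large $k$, some $f$ supported on $t_1+\dots+t_k\le1$ has $J/I>\log k-2\log\log k-2$. Shrinking the simplex by the factor $\theta$ multiplies $J/I$ by $\theta$.

On the smaller simplex, $I$ and $J$ are continuous in $L^2$. Finite sums of products of smooth one-variable functions, each product supported in a box inside the simplex, are dense there. Taking antiderivatives, we obtain $k$ and profiles $F_{r,j}$, with $\sum_jS(F_{r,j})\le\theta$, such that $f=\sum_r\prod_jF'_{r,j}(t_j)$ satisfies
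$$
J\ge48\nu\varepsilon^{-2}I>0. \tag{5.1}
$$

Let $h_1,\dots,h_k$ be independent, with $h_j$ uniform on $\{Wt:(j-1)T<t\le jT\}$. Put
$$
\Psi_{\mathbf h}(n)=B^k\Big(\sum_r\prod_{j\le k}\lambda_{F_{r,j}}(n+h_j)\Big)^2,\qquad\Psi=\mathbf E\,\Psi_{\mathbf h}.
$$
Then $\Psi$ is a weight with $c(\Psi)=I$. Let $h,H$ be as in Lemma 5. For integers $x<y\le2x$ we compare
$$
S_1(y)=\sum_{y<n\le y+H}\chi_0(n)\Psi(n),\qquad S_2(y)=\mathbf E\sum_{y<n\le y+H}\chi_0(n)\Psi_{\mathbf h}(n)\sum_{i\le k}1_{\mathbb P}(n+h_i).
$$
If $p=n+h_i$ is prime, then $\chi_0(n)=1$ and $\lambda_{F_{r,i}}(p)=F_{r,i}(0)$. Averaging over the $h_j$ with $j\ne i$ therefore gives
$$
S_2(y)=B\sum_{i\le k}\mathbf E\sum_{y+h_i<p\le y+h_i+H}\Phi_{i,h_i}(p). \tag{5.2}
$$
Here $\Phi_{i,h_i}$ is a weight with the $k-1$ shifts $h_j-h_i$, and $c(\Phi_{i,h_i})=J_i$.

Write $P(y)=\pi(y+H)-\pi(y)$ and $Q=BJH/\log x$. By (5.2),
$$
S_2(y)\ge BJ\big(P(y)-h\big)-R(y),\qquad R(y)=B\sum_{i\le k}\mathbf E\,\Big|\sum_{y+h_i<p\le y+h_i+H}\big(\Phi_{i,h_i}(p)-J_i\big)\Big|.
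$$
Fix a sufficiently large $w$. By Lemma 5, the average of $R(y)$ over $x<y\le2x$ is at most $\varepsilon^2Q/16$. By (1.13), the average of $S_1(y)$ is at most $3BIH/\log x$. By (1.12), the average of $\sum_{y<n\le y+H}\Psi(n)^2$ is $O_w(HL^A)$.

All the parameters are now fixed in terms of $\nu$ and $\varepsilon$. By Markov's inequality and (5.1), all but at most $\varepsilon x$ values of $y$ satisfy
$$
R(y)\le\frac\varepsilon4Q,\qquad\nu S_1(y)\le\frac\varepsilon4Q,\qquad\sum_{y<n\le y+H}\Psi(n)^2\ll_{\nu,\varepsilon}HL^A. \tag{5.3}
$$

Take such a $y$, and suppose that $P(y)\ge\varepsilon H/\log x$. We may assume $C_w\ge4/\varepsilon$, so that $h\le\varepsilon H/(4\log x)$. Then
$$
S_2(y)-\nu S_1(y)\ge\varepsilon Q/4\gg_{\nu,\varepsilon}H.
$$
Call $n$ *good* if $(n,n+h]$ contains at least $\nu+1$ primes. The left side is at most $k\sum\Psi(n)$, summed over the good $n\in(y,y+H]$. By Cauchy's inequality and (5.3), there are $\gg_{\nu,\varepsilon}HL^{-A}$ such $n$.

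Discard the $O(\log x)$ values with $n>y+H-h$; this is harmless, since $HL^{-A}\ge(\log x)^2$. To each remaining good $n$ attach the first $\nu+1$ primes after it. They lie in $(y,y+H]$, and a given string of primes arises from at most $h\le\log x$ values of $n$. We have proved our main result.

**Theorem.** *Let $\nu\ge1$ and $0<\varepsilon<1$. There is a $C=C(\nu,\varepsilon)$ such that the following holds for every sufficiently large integer $x$, every $h$, and every integer $H$ with*
$$
C\le h\le\log x,\qquad C\Big(\frac{\log x}h\Big)^C(\log x)^2\le H\le x.
$$
*Apart from at most $\varepsilon x$ integers $y\in(x,2x]$, every interval $(y,y+H]$ that contains at least $\varepsilon H/\log x$ primes contains at least*
$$
\frac1C\Big(\frac h{\log x}\Big)^C\frac H{\log x}
$$
*strings $p_j,\dots,p_{j+\nu}$ with $p_{j+\nu}-p_j\le h$.*

It remains to pass from intervals to primes. Take the least permitted $H$. The classical sieve bound [5, Chapter 6]
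$$
\#\{p\le3x:\ p+d\text{ is prime}\}\ll\frac d{\varphi(d)}\,\frac x{(\log x)^2} \tag{5.4}
$$
gives $\sum_{x<y\le2x}P(y)^2\ll x(H/\log x)^2$. Call $y$ *favourable* if it is not exceptional in the Theorem and
$$
\varepsilon H/\log x\le P(y)\le H/(\varepsilon\log x).
$$
By the second moment bound and Cauchy's inequality, the sum of $P(y)$ over all other $y$ is $O(\sqrt\varepsilon\,xH/\log x)$, with an absolute constant.

Each prime in $(x+H,2x]$ lies in exactly $H$ of our intervals. So all but $O(\sqrt\varepsilon\,x/\log x)$ primes $p_n\in(x,2x]$ lie in an interval with $y$ favourable. For these primes,
$$
\min_{|j-n|\le H/(\varepsilon\log x)}(p_{j+\nu}-p_j)\le h. \tag{5.5}
$$
As $x$ runs through the powers of $2$, the excluded $n$ form a set of upper density $O(\sqrt\varepsilon)$.

With $h=C$, the range of $j$ in (5.5) lies within $|j-n|\le(\log n)^{C+2}$ for large $n$. After renaming $\varepsilon$ and $C$, this is $(0^*)$.

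With $h=\eta\log x$, where $0<\eta\le1$ is fixed, the range is $|j-n|\ll_{\nu,\varepsilon,\eta}\log n$. It eventually lies within $|j-n|\le K(n)$. As $\varepsilon$ is arbitrary, the $n$ for which the minimum in (0) exceeds $\eta$ have density zero. A diagonal argument over $\eta\to0$ completes the proof of (0).

We add three consequences for intervals.

1) Assume the Riemann hypothesis for $\zeta(s)$ alone. Selberg [15] proved that then $P(y)\sim H/\log x$ for almost all $y\in(x,2x]$, if $H/(\log x)^2\to\infty$ and $H\le\sqrt x$. By the Theorem, almost all these intervals contain $\nu+1$ primes within a distance $o(\log x)$.

2) Unconditionally, Jia [6] proved that $[y,y+y^{1/20+\eta}]$ contains $\gg y^{1/20+\eta}/\log y$ primes for almost all $y$, for each small fixed $\eta>0$. Li [8] has replaced $1/20$ by $1/21.5$. The Theorem turns any such result into the conclusion of 1) for intervals of that length.

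3) A part of the conclusion holds unconditionally on the shortest scale. *If $H/\log x\to\infty$ and $\eta>0$ is fixed, then at least $(1/4-o(1))x$ of the intervals $(y,y+H]$, $x<y\le2x$, contain $\nu+1$ primes within a distance $\eta\log x$.*

To prove this, we may assume (1.2), with $h=\eta\log x$. Choose the parameters as above, with $\int G'^2\le4+\varepsilon$; a smooth approximation to $\max(1-4t,0)$ will do. Put $Z(y)=S_2(y)/Q$.

Lemma 5, used with the length $\lfloor\sqrt x\rfloor$, and the prime number theorem give
$$
\sum_i\mathbf E\sum_{x<p\le2x}\Phi_{i,h_i}(p)\ge(1-\varepsilon/2)\frac{Jx}{\log x}.
$$
By (5.2), $Z$ therefore has average at least $1-\varepsilon$. On the other hand $1_{\mathbb P}\le\chi_0\sigma$ on $(x,4x]$. So (4.1) gives $Z\le4+\varepsilon+Z'$, where $Z'\ge0$ has average $O(w^{-1/2}\log w)\le\varepsilon$.

Hence $Z(y)\ge\varepsilon$ for a proportion at least $(1-3\varepsilon)/(4+\varepsilon)$ of the $y$. The middle inequality of (5.3) still holds with at most $\varepsilon x$ exceptions. For the remaining $y$ we have $S_2(y)>\nu S_1(y)$, so $(y,y+H+h]$ contains the required primes. Now replace $H$ by $H-\lceil h\rceil$, and let $\varepsilon\to0$.

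## 6. Expository

Much of the work since [2] concerns the size of the smallest gaps. Zhang [17] proved that they are bounded, and Maynard [11] and Tao treated every $\nu$. For $\nu=1$, Polymath [14] reached $246$ and Stadlmann [16] reached $240$; see [7] for later numerical work. We do not lower these constants. Our results concern where the gaps occur.

Gaps below $\eta\log p_n$ were shown in [3] to form a positive proportion of all gaps, but this does not place them near most primes. Maynard [12] and Alweiss and Luo [1] placed bounded gaps in every interval of length $x^{7/12+\varepsilon}$ and $x^{0.525}$, respectively. Their arguments need a Bombieri–Vinogradov theorem in the interval, for the primes or for a minorant. Even with exceptional intervals allowed, that route is closed at polylogarithmic length, where it is not known that almost all intervals contain a prime.

Lemma 5 avoids the obstacle by comparing $\sum\Phi(p)$ with the *actual* number of primes in the interval. This number need never be evaluated. What has to be proved is that $\psi$ does not correlate with a convolution. After the regrouping in Section 3, the unknown coefficients sit on the vertices of a graph and $\psi$ sits on its edges. Counting four-cycles removes the coefficients and leaves a sieve problem on $\mathrm{SL}_2(\mathbb Z)$. The level $x^\theta$ that we reach is very small, but the Maynard–Tao weights can use any positive level.

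Several ingredients are borrowed.

* The comparison of $S_2$ with $S_1$, averaged over tuples, is that of [2]. The use of Cauchy's inequality to count small gaps follows [3].
* The Fourier treatment in Lemma 1 follows Green and Tao [4, Appendix D] and Polymath [14]. Estimates like (1.14), for small prime factors, occur in [3] and [14].
* The device of reading a determinant equation as a graph on primitive vectors, and averaging over $\mathrm{SL}_2(\mathbb Z)$, is taken from OpenAI's work on shifted primes [13]. See also Lichtman [9], and Lü, Wang and Wu [10], who use a version of (2.6). In that line of work the edges come from small prime factors of a shifted product. Here they come from the short interval, and the cancellation comes from the sieve weight. No result of those papers is assumed.

The optimal form of (0) would allow every $K(n)\to\infty$. Nothing stronger can hold: by (5.4), only a proportion $O(\eta)$ of all gaps lie below $\eta\log p_n$, so (0) fails for bounded $K$. We have not proved this optimal form. Our range of $K$ falls short of it by a factor $\log n$, and on the optimal scale we have only assertion 3) of Section 5. The loss arises in Lemma 4. A vector has about $H$ neighbours, of which about $H/(\log x)^2$ have rough coordinates, and the four-cycle argument needs this number to be large.
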